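\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{{\bf E}}
\newcommand{\Var}{{\bf Var}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\zon}{\{0,1\}^n}
\newcommand{\eps}{\epsilon}

\title{A Short Proof of the Optimal Bound on Approximation \\ of Submodular Functions by Juntas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman and Vondr\'ak proved that a submodular function $f:\zon\to[0,1]$ can be approximated within $\ell_2$-error $\eps$, over the uniform distribution, by a submodular function of $O(\frac{1}{\eps^2}\log\frac1\eps)$ variables. We give a one-page proof of this theorem whose only outside ingredient is Parseval's identity. The proof also removes the logarithm: $\lceil 3/\eps^2\rceil$ variables suffice, which is optimal up to the constant. It rests on one inequality: the $\ell_2$-norms of the discrete derivatives of $f$ add up to less than $7$.

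As applications of the argument, we obtain the tight bound $O(1/\eps^{4/5})$ on the degree needed to approximate a submodular function, and a logarithm-free junta bound for product distributions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the number of variables on which a bounded submodular function essentially depends. Submodular functions are the set functions with diminishing marginal values. They include cut functions, coverage functions and matroid rank functions, and they are a standard model of valuations in algorithmic game theory. A function of few variables is called a {\em junta}. Approximation by juntas is a classical subject in the analysis of Boolean functions \cite{Fri98,OD14}, and for submodular functions it underlies algorithms for learning and testing \cite{FKV13,FV16,BB17}.

The main theorem of Feldman and Vondr\'ak \cite[Theorem 1.1]{FV16} says that, for $\eps\in(0,\frac12)$, every submodular $f:\zon\to[0,1]$ is within $\ell_2$-distance $\eps$ of a $[0,1]$-valued submodular function of $O(\frac1{\eps^2}\log\frac1\eps)$ variables. Their proof selects variables by two greedy procedures. It then uses a boosting lemma for down-monotone events and a union bound to show that most restrictions of $f$ are Lipschitz, and applies concentration of self-bounding functions to those restrictions. The resulting junta still has size depending on $n$, so the whole construction is iterated.

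\subsection{Our Results}
\label{sec:results}

We show that it is enough to keep the variables whose discrete derivatives have the largest $\ell_2$-norms and to average over the rest.

\begin{theorem}
\label{thm:main}
Let $f:\zon\to[0,1]$ be submodular and let $k\ge1$ be an integer. Then some submodular $g:\zon\to[0,1]$ depends on at most $k$ variables and satisfies $\|f-g\|_2^2\le 3/k$. In particular, $\lceil 3/\eps^2\rceil$ variables suffice for $\ell_2$-error $\eps$.
\end{theorem}

The function $f$ need not be monotone. For $\eps\in(0,\frac12)$ we have $\lceil 3/\eps^2\rceil\le\frac4{\eps^2}\log\frac1\eps$ (logarithms are binary), so Theorem~\ref{thm:main} contains the theorem of Feldman and Vondr\'ak. Linear functions show that the constant $3$ cannot be replaced by anything below $1/16$.

\medskip
\noindent{\bf Proof technique.}
Suppose for the moment that $f$ is monotone. Each derivative $\partial_i f$ is then non-negative and non-increasing. Write a uniformly random set as $X\cup Y$, where $X$ and $Y$ are independent random sets of density $p=1-1/\sqrt2$. Then
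$$\partial_i f(X\cup Y)^2\le\partial_i f(X)\cdot\partial_i f(Y),\qquad\mbox{and hence}\qquad \|\partial_i f\|_2\le\E[\partial_i f(X)].$$
The expectations on the right add up to at most $1/p$, by a telescoping sum. So the norms $\|\partial_i f\|_2$ have a bounded sum, and after the $k$ largest are removed, the squares of the others add up to $O(1/k)$. This last sum bounds the squared error. For non-monotone $f$, the same argument is applied to the positive and negative parts of $\partial_i f$.

Each derivative is estimated on its own, without reference to the set of selected variables. This is why no greedy selection, concentration inequality, union bound or iteration is needed. Figure~\ref{fig:table} lists what else the argument gives.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{||l||l|l||}
\hline
Quantity & earlier upper bound & this paper\\
\hline\hline
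junta size & $O(\frac1{\eps^2}\log\frac1\eps)$ \cite{FV16} & $\lceil 3/\eps^2\rceil$ [Thm.~\ref{thm:main}]\\
\hline
junta size, range $\{0,\ldots,k\}$ & $O(k\log\frac k\eps)$ \cite{FV16} & the same [Cor.~\ref{cor:discrete}]\\
\hline
polynomial degree & $O(\frac1{\eps^{4/5}}\log\frac1\eps)$ \cite{FV15} & $O(1/\eps^{4/5})$ [Cor.~\ref{cor:degree}]\\
\hline
junta size, marginals in $[p_0,1-p_0]$ & $O(\frac1{p_0\eps^2}\log\frac1{p_0\eps})$ \cite{FV16} & $16/(p_0\eps^2)$ [Thm.~\ref{thm:product}]\\
\hline
\end{tabular}
\caption{\small Approximation of submodular functions. In the second row $\eps$ is the probability of disagreement; in the others it is the $\ell_2$-error and the range is $[0,1]$.}
\label{fig:table}
\end{figure}

\smallskip
\noindent{\bf Organization.}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:junta} contains the whole proof of Theorem~\ref{thm:main}. The later parts are not needed for that proof. They give the lower bound (Section~\ref{sec:lower}), two applications (Section~\ref{sec:applications}) and the extension to product distributions (Appendix~\ref{sec:product}).

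\subsection{Related Work}
\label{sec:related}

Feldman, Kothari and Vondr\'ak \cite{FKV13} obtained juntas of size $2^{O(1/\eps^2)}$ from a decision tree representation. To our knowledge, the bound of \cite{FV16} has not been improved before, nor its proof simplified. It is the bound quoted by Palit and Yoshida \cite{PY26}, and the recent extension to $k$-submodular functions by Haris and Palit \cite{HP26} follows the original proof. A bound of $O(1/\eps^2)$ was known for linear functions and for coverage functions \cite{FK14}.

The closest precursor of our inequality is in a later paper of Feldman and Vondr\'ak \cite{FV15}. Using the boosting lemma, they show that only $O(\frac1\alpha\log\frac1\delta)$ variables $i$ can satisfy $\Pr[|\partial_i f|\ge\alpha]\ge\delta$. Our Lemma~\ref{lem:key} replaces this count by a bound on a sum of norms.

The two steps in the proof of that lemma both have a history. The telescoping step is the self-bounding property of submodular functions \cite{Von10}, and similar sums appear in \cite{FV16}. Writing a random set as a union of sparser independent copies is the classical device of Bollob\'as and Thomason \cite{BT87}. For indicator functions, our Lemma~\ref{lem:copies} is a special case of the boosting lemma of Goemans and Vondr\'ak \cite{GV06}. The idea of examining marginal values at a sparser random set is also taken from \cite{FV16}. What we add is to apply the device to the derivatives themselves, rather than to the events that they exceed a threshold. Two copies then suffice, where the earlier proof needs a density of order $1/\log(n/\eps)$. The passage from Lemma~\ref{lem:key} to Theorem~\ref{thm:main} uses two standard estimates, the Poincar\'e inequality and a Stechkin-type tail bound. Both are proved below.

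\section{Preliminaries}
\label{sec:prelims}

\subsection{Submodular functions and discrete derivatives}

We identify points of $\zon$ with subsets of $[n]$. A function $f$ is {\em submodular} if $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$ for all $A,B\subseteq[n]$. Its {\em discrete derivatives} are
$$\partial_i f(A)=f(A\cup\{i\})-f(A\setminus\{i\}).$$
Note that $\partial_i f(A)$ does not depend on whether $i\in A$. If $f$ is submodular, then $\partial_i f$ is {\em non-increasing}: for $A\subseteq B$, submodularity applied to $A\cup\{i\}$ and $B\setminus\{i\}$ gives $\partial_i f(A)\ge\partial_i f(B)$. We write $\partial_i^+f=\max\{\partial_i f,0\}$ and $\partial_i^-f=\max\{-\partial_i f,0\}$.

A {\em $p$-random set} contains each element of $[n]$ independently with probability $p$.

\subsection{Norms and projections}

The norms $\|f\|_r=(\E[|f|^r])^{1/r}$ refer to the uniform distribution. For $J\subseteq[n]$, the {\em projection} of $f$ to $J$ is $f_J(A)=\E[f((A\cap J)\cup R)]$, where $R$ is a uniformly random subset of $[n]\setminus J$. It depends only on the variables in $J$. If $f$ is submodular with values in $[0,1]$, then so is $f_J$, because for each $R$ the map $A\mapsto(A\cap J)\cup R$ preserves unions and intersections.

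Let $f=\sum_S\hat f(S)\chi_S$ be the Fourier expansion, with $\chi_S(A)=(-1)^{|S\cap A|}$. Then $f_J=\sum_{S\subseteq J}\hat f(S)\chi_S$ and $\partial_i f=-2\sum_{S\ni i}\hat f(S)\chi_{S\setminus\{i\}}$. Parseval's identity therefore gives the Poincar\'e inequality
\begin{equation}
\label{eq:poincare}
\|f-f_J\|_2^2=\sum_{S\not\subseteq J}\hat f(S)^2\le\sum_{i\notin J}\sum_{S\ni i}\hat f(S)^2=\frac14\sum_{i\notin J}\|\partial_i f\|_2^2.
\end{equation}

\section{Junta Approximations of Submodular Functions}
\label{sec:junta}

Theorem~\ref{thm:main} follows from a single inequality.

\begin{lemma}
\label{lem:key}
Every submodular $f:\zon\to[0,1]$ satisfies $\ \sum_{i=1}^n\|\partial_i f\|_2\le 4+2\sqrt2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $k<n$. Put $a_i=\|\partial_i f\|_2$ and $C=4+2\sqrt2$, and number the variables so that $a_1\ge\cdots\ge a_n$. By Lemma~\ref{lem:key},
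$$\sum_{i>k}a_i^2\le a_k\sum_{i>k}a_i\le a_k(C-ka_k)\le\frac{C^2}{4k}.$$
Let $g$ be the projection of $f$ to $\{1,\ldots,k\}$. It is submodular, has values in $[0,1]$, and by (\ref{eq:poincare}) satisfies $\|f-g\|_2^2\le C^2/(16k)<3/k$.
\end{proof}

It remains to prove Lemma~\ref{lem:key}. We first bound the sum of the expected derivatives at a sparse random set, and then compare these expectations with $\ell_2$-norms.

\begin{lemma}
\label{lem:telescope}
Let $f:\zon\to[0,1]$ be submodular and let $X$ be a $p$-random set, $p>0$. Then $\sum_{i=1}^n\E[\partial_i^+f(X)]\le1/p$.
\end{lemma}

\begin{proof}
Fix a set $A$. Let $i_1,\ldots,i_m$ be the elements $i\in A$ with $\partial_i f(A)>0$, and put $P_t=\{i_1,\ldots,i_t\}$, with $P_0=\emptyset$. Since $P_t\subseteq A$, we have $\partial_{i_t}f(A)\le\partial_{i_t}f(P_t)=f(P_t)-f(P_{t-1})$. Summing over $t$,
\begin{equation}
\label{eq:telescope}
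\sum_{i\in A}\partial_i^+f(A)\le f(P_m)-f(\emptyset)\le1.
\end{equation}
Now take $A=X$. The event $i\in X$ has probability $p$ and is independent of $\partial_i^+f(X)$. So the left side of (\ref{eq:telescope}) has expectation $p\sum_{i=1}^n\E[\partial_i^+f(X)]$.
\end{proof}

\begin{lemma}
\label{lem:copies}
Let $u:\zon\to\RR$ be non-negative and non-increasing, and let $X$ be a $p$-random set with $p=1-1/\sqrt2$. Then $\|u\|_2\le\E[u(X)]$.
\end{lemma}

\begin{proof}
Let $Y$ be an independent copy of $X$. As $(1-p)^2=\frac12$, the set $X\cup Y$ is uniformly distributed. Also $0\le u(X\cup Y)\le\min\{u(X),u(Y)\}$. Hence
\[
\|u\|_2^2=\E[u(X\cup Y)^2]\le\E[u(X)u(Y)]=(\E[u(X)])^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Each $\partial_i^+f$ is non-negative and non-increasing. Lemmas~\ref{lem:copies} and~\ref{lem:telescope}, with $p=1-1/\sqrt2$, give
$$\sum_{i=1}^n\|\partial_i^+f\|_2\le\frac1p=2+\sqrt2.$$
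The function $\bar f(A)=f([n]\setminus A)$ is also submodular with values in $[0,1]$, and $\partial_i^+\bar f(A)=\partial_i^-f([n]\setminus A)$. Complementation preserves the uniform distribution, so the same bound for $\bar f$ reads $\sum_i\|\partial_i^-f\|_2\le2+\sqrt2$. Finally, $\|\partial_i f\|_2\le\|\partial_i^+f\|_2+\|\partial_i^-f\|_2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Lower Bound Example}
\label{sec:lower}

The following folklore example (see \cite{FV16}) shows that Theorem~\ref{thm:main} is tight up to the constant.

\begin{lemma}
\label{lem:lower}
Let $n\ge2k$ and $f(x)=\frac1{2k}\sum_{i=1}^{2k}x_i$. If $g$ depends on at most $k$ variables, then $\|f-g\|_2^2\ge\frac1{16k}$.
\end{lemma}

\begin{proof}
For $i\le2k$ we have $\hat f(\{i\})=-\frac1{4k}$, and $\hat g(\{i\})=0$ for at least $k$ of these indices. Apply Parseval's identity.
\end{proof}

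\section{Applications}
\label{sec:applications}

Using $r$ copies instead of two gives a bound for higher norms.

\begin{lemma}
\label{lem:higher}
For every submodular $f:\zon\to[0,1]$ and integer $r\ge1$, $\ \sum_{i=1}^n\|\partial_i f\|_r\le4r$.
\end{lemma}

\begin{proof}
Define $p$ by $(1-p)^r=\frac12$, so that $p\ge\frac1{2r}$. The union of independent $p$-random sets $X_1,\ldots,X_r$ is uniform. For $u=\partial_i^+f$ we get $\|u\|_r^r\le\E[u(X_1)\cdots u(X_r)]=(\E[u(X_1)])^r$. By Lemma~\ref{lem:telescope}, $\sum_i\|\partial_i^+f\|_r\le2r$. The negative parts are handled by passing to $\bar f$.
\end{proof}

\subsection{Functions With a Discrete Range}

We first recover the bound of \cite{FV16} for integer-valued functions.

\begin{corollary}
\label{cor:discrete}
Let $k\ge1$, let $f:\zon\to\{0,\ldots,k\}$ be submodular, and let $\eps\in(0,\frac12)$. Then $\Pr[f\ne g]\le\eps$ for some submodular $g:\zon\to\{0,\ldots,k\}$ that depends on $O(k\log\frac k\eps)$ variables.
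\end{corollary}

\begin{proof}
Put $r=\lceil2\log(16k/\eps)\rceil$ and $J=\{i:\|\partial_i f\|_r>\frac12\}$. Lemma~\ref{lem:higher} for $f/k$ gives $\sum_i\|\partial_i f\|_r\le4rk$, so $|J|\le8rk$. Since the derivatives are integers,
$$\sum_{i\notin J}\Pr[\partial_i f\ne0]\le\sum_{i\notin J}\|\partial_i f\|_r^r\le2^{1-r}\cdot4rk\le16k\cdot2^{-r/2}\le\eps,$$
where we used $r\le2\cdot2^{r/2}$. Take independent uniform $x,y\in\zon$, and replace the coordinates of $x$ outside $J$ by those of $y$, one at a time. Every intermediate point is uniform, so replacing coordinate $i$ changes the value of $f$ with probability at most $\Pr[\partial_i f\ne0]$. Hence $g(x)=f(x_J,y_{[n]\setminus J})$ has the required properties for some fixed $y$.
\end{proof}

\subsection{Approximation by Low-Degree Polynomials}

Feldman and Vondr\'ak \cite{FV15} showed that degree $O(\eps^{-4/5}\log\frac1\eps)$ suffices for $\ell_2$-error $\eps$, and that degree $\Omega(\eps^{-4/5})$ can be necessary. We follow their approach through second derivatives. With Lemma~\ref{lem:higher} in place of their count of large derivatives, the gap closes.

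\begin{corollary}
\label{cor:degree}
For every submodular $f:\zon\to[0,1]$ and integer $k\ge1$, $\ \sum_{|S|>2k}\hat f(S)^2\le128\,k^{-5/2}$. Consequently, $f$ is within $\ell_2$-distance $\eps$ of a polynomial of degree $O(1/\eps^{4/5})$.
\end{corollary}

\begin{proof}
Put $b_i=\|\partial_i f\|_4$ and number the variables so that $b_1\ge\cdots\ge b_n$. By Lemma~\ref{lem:higher}, $\sum_ib_i\le16$, and so $b_i\le16/i$. The function $h_i=\partial_i f\cdot|\partial_i f|$ is non-increasing, and $\|h_i\|_2=b_i^2$. For all real $s,t$ we have $(s-t)^2\le2\,\bigl|\,s|s|-t|t|\,\bigr|$, as one checks separately for equal and opposite signs. Since $\partial_jh_i\le0$ everywhere, it follows that
$$\|\partial_j\partial_i f\|_2^2\le2\,\E[|\partial_jh_i|]=4\,|\hat h_i(\{j\})|.$$
By Cauchy--Schwarz and Parseval, $\sum_{j<i}|\hat h_i(\{j\})|\le\sqrt i\,b_i^2$. Therefore
$$\sum_{i>k}\sum_{j<i}\|\partial_j\partial_i f\|_2^2\le4\sum_{i>k}\sqrt i\,b_i^2\le\frac{64}{\sqrt k}\sum_{i>k}b_i\le\frac{1024}{\sqrt k}.$$
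On the other hand, $\|\partial_j\partial_i f\|_2^2=16\sum_{S\ni i,j}\hat f(S)^2$ for $j\ne i$. A set $S$ with $|S|>2k$ has at least $k+1$ elements larger than $k$, so it contains at least $k^2/2$ of the pairs in the double sum. The double sum is thus at least $8k^2\sum_{|S|>2k}\hat f(S)^2$, which proves the bound. The polynomial is obtained by truncating the Fourier expansion at degree $2k$, with $k=\lceil(128/\eps^2)^{2/5}\rceil$.
\end{proof}

\section{Discussion and Open Problems}

In the worst case, the squared error of the best $k$-junta approximation to a submodular function with range $[0,1]$ lies between $\frac1{16k}$ and $\frac3k$. We do not know the best constant, here or in Lemma~\ref{lem:key}.

The proof needs the derivatives to be non-increasing, and does not apply to the XOS functions also studied in \cite{FV16}. Those have a bounded sum $\sum_i\|\partial_i f\|_1$ but can require $2^{\Omega(1/\eps)}$ variables, so no analogue of Lemma~\ref{lem:key} holds for them. We have also not treated multiplicative approximation. It would be interesting to know whether the present method helps with the question, raised in \cite{FV16}, of small multiplicative juntas for non-monotone submodular functions.

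\appendix

\section{Submodular Functions over Product Distributions}
\label{sec:product}

Let $\cD$ be a product distribution on $\zon$ with $q_i=\Pr[x_i=1]$. In this appendix, norms and projections are taken with respect to $\cD$. We use the Poincar\'e (Efron--Stein) inequality $\Var[h]\le\sum_iq_i(1-q_i)\|\partial_ih\|_2^2$, valid for every $h:\zon\to\RR$ \cite[Chapter~8]{OD14}. Applying it with the variables in $J$ fixed, and then averaging over them, gives
\begin{equation}
\label{eq:poincare-product}
\|f-f_J\|_2^2\le\sum_{i\notin J}q_i(1-q_i)\|\partial_i f\|_2^2.
\end{equation}

\begin{theorem}
\label{thm:product}
Suppose that $0<p_0\le q_i\le1-p_0$ for all $i$. Let $f:\zon\to[0,1]$ be submodular and let $\eps>0$. Then $\|f-g\|_2\le\eps$ for some submodular $g:\zon\to[0,1]$ that depends on at most $16/(p_0\eps^2)$ variables.
\end{theorem}

\begin{proof}
Let $X$ contain each $i$ independently with probability $p_i=1-\sqrt{1-q_i}\ge q_i/2$. The union of two independent copies of $X$ has distribution $\cD$, so $\|\partial_i^+f\|_2\le\E[\partial_i^+f(X)]$ as in Lemma~\ref{lem:copies}. Taking expectations in (\ref{eq:telescope}) gives $\sum_ip_i\E[\partial_i^+f(X)]\le1$. Hence $\sum_iq_i\|\partial_i^+f\|_2\le2$. The same bound for $\bar f$, under the distribution with marginals $1-q_i$, reads $\sum_i(1-q_i)\|\partial_i^-f\|_2\le2$. With $w_i=\min\{q_i,1-q_i\}$, we obtain
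$$\sum_{i=1}^nw_i\|\partial_i f\|_2\le4.$$
Let $J=\{i:\|\partial_i f\|_2>\eps^2/4\}$ and $g=f_J$. Since $w_i\ge p_0$, we have $|J|\le16/(p_0\eps^2)$. Since $q_i(1-q_i)\le w_i$, inequality (\ref{eq:poincare-product}) gives $\|f-g\|_2^2\le\frac{\eps^2}4\sum_iw_i\|\partial_i f\|_2\le\eps^2$.
\end{proof}

\end{document}
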